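# Filtrations of the algebra of conjugacy classes, and products of classes in symmetric groups

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Ivanov and Kerov [1] multiplied the conjugacy classes of all symmetric groups at once, in an algebra with a basis $A_\rho$ indexed by partitions and with structure constants $g_{\sigma,\tau}^\rho$. A function $\theta\ge0$ on partitions is a *filtration* of this algebra if

$$\theta(\rho)\le\theta(\sigma)+\theta(\tau)\qquad\text{whenever }g_{\sigma,\tau}^\rho>0 .$$

It is *additive* if $\theta(\rho)=\sum_k\gamma_k\,m_k(\rho)$, where $m_k(\rho)$ is the number of parts equal to $k$. In [1, §10] they found examples and necessary conditions, and asked for a general description. We give one, and prove that filtrations control the multiplication of classes of small support.

We will show (Theorem 3.1) that non-negative numbers $\gamma_k$ define a filtration if and only if

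$$\gamma_{r_1}+\dots+\gamma_{r_q}\le\gamma_k+\gamma_l\quad\text{whenever}\quad r_1+\dots+r_q+q=k+l,\quad 1\le q\le k,l. \tag{1.1}$$

For an arbitrary filtration, the growth rate along $\rho\cup\dots\cup\rho$ is a maximum of additive filtrations (Theorem 4.1).

Let $\mathcal N$ be the set of solutions of (1.1) with $\gamma_1=0$ and $\gamma_k/k\to1$. If a permutation $w\in\mathfrak S_n$ lies in a product of classes $C_1\cdots C_m$, then $\sum\theta(C_i)\ge\theta(w)$ for all $\theta\in\mathcal N$. Our main result is the converse (Theorem 7.1). Suppose that the elements of each $C_i$ move at most $s$ points, that the signs agree, and that

$$\sum_i\theta(C_i)\ \ge\ \theta(w)+\sqrt{ns}\,\Big(32+3\log\frac ns\Big)\qquad\text{for all }\theta\in\mathcal N. \tag{1.2}$$

Then $w\in C_1\cdots C_m$. The error term is $o(n)$ as soon as $s=o(n)$. This determines asymptotically the word metric of every normal generating set (Theorem 7.2).

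For one class the error is bounded. Let $C\subset\mathfrak S_n$, $n\ge5$, be any non-trivial class, with non-trivial cycle lengths $\sigma$. Let $\operatorname{cn}(C)$ be the least $m$ for which $C^m$ is a coset of the alternating group. Then

$$\frac n{N(\sigma)}-3\ \le\ \operatorname{cn}(C)\ \le\ \frac n{N(\sigma)}+21, \tag{1.3}$$

where $N(\sigma)$ is given by explicit linear programs and does not depend on $n$ (Theorem 8.1).

General estimates of covering numbers are due to Dvir [5], and Liebeck and Shalev [6] found them up to a constant factor. Exact values for a single cycle were obtained in [4, 8, 9]. Smolensky [10] has recently proved that for a fixed cycle type the diameter of the Cayley graph is eventually quasipolynomial in $n$. He too separates generators into their cycles and studies connected factorizations of permutations with equal cycle lengths. We therefore claim no priority for the leading coefficient in (1.3) with $\sigma$ fixed. Our concern is an error term independent of $\sigma$, together with arbitrary products of different classes.

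Our results have two limits. Non-additive filtrations are described only through their growth rates. Also, (1.2) does not settle products of a few classes of large support, where the Hurwitz existence problem enters.

## 2. Products of two cycles

A *partial permutation* is a finite set, called its support, together with a permutation of this set. To multiply two of them, take the union of the supports and compose from right to left. The *type* is the partition formed by the cycle lengths on the support, including the lengths 1. By [1, Proposition 6.2], $g_{\sigma,\tau}^\rho>0$ exactly when some product of partial permutations of types $\sigma$ and $\tau$ has type $\rho$. We need no other property of the algebra. We allow filtrations to take real values.

For a partition $\rho$ of size $|\rho|$ with $\ell(\rho)$ parts, put

$$\|\rho\|=|\rho|-\ell(\rho),\qquad \operatorname{wt}\rho=|\rho|+\ell(\rho).$$

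**Lemma 2.1.** *If $\operatorname{wt}\lambda=k+l$ and $1\le\ell(\lambda)\le k,l$, then $g_{(k),(l)}^\lambda>0$.*

*Proof.* Put $q=\ell(\lambda)$. Since $0\le k-q\le|\lambda|-q$, we can choose disjoint words $P_j,Q_j$ with $|P_j|+|Q_j|=\lambda_j-1$ and $\sum|P_j|=k-q$. Then $\sum|Q_j|=l-q$. With new letters $x_1,\dots,x_q$, put

$$c=(x_1,P_1,x_2,P_2,\dots,x_q,P_q),\qquad c'=(x_q,Q_{q-1},x_{q-1},\dots,Q_1,x_1,Q_q).$$

The cycles of $c'c$ are $(x_j,P_j,Q_j)$. The product $cc'$ has the same type. ∎

This lemma is known; see [4, 7].

**Lemma 2.2.** *If the supports of cycles $c,c'$ have $t\ge1$ common points, then $cc'$ has at most $t$ cycles on their union.*

*Proof.* Suppose that an orbit $O$ of $cc'$ contains no common point. If $x\in O$ lies in the support of $c$, then $c'$ fixes $x$, so $c(x)\in O$. By repetition $O$ contains the whole support of $c$, which is impossible.

So $O$ misses the support of $c$. For $x\in O$ the point $c'(x)$ is then outside this support too, whence $c'(x)=cc'(x)\in O$. Thus $O$ contains the support of $c'$, which is again impossible. ∎

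## 3. Additive filtrations

**Theorem 3.1.** *Non-negative numbers $\gamma_1,\gamma_2,\dots$ define an additive filtration if and only if they satisfy (1.1).*

*Proof.* Necessity follows from Lemma 2.1. Assume (1.1). Taking $q=2$, $r_1=r_2=j$ and $k=l=j+1$ gives $\gamma_j\le\gamma_{j+1}$.

Let a $k$-cycle and an $l$-cycle have $t\ge1$ common points, and let their product have type $\lambda$ with $q$ parts. Then $|\lambda|=k+l-t$, and $q\le t\le k,l$ by Lemma 2.2. Hence $2q\le\operatorname{wt}\lambda\le k+l$, and we can write $\operatorname{wt}\lambda=k'+l'$ with $q\le k'\le k$ and $q\le l'\le l$. Therefore

$$\theta(\lambda)\le\gamma_{k'}+\gamma_{l'}\le\gamma_k+\gamma_l. \tag{3.1}$$

Now write a product of partial permutations of types $\sigma,\tau$ as a word in their cycles. If two cycles of the word meet, choose such a pair as close together as possible. The first of them is disjoint from all cycles in between, so it can be moved next to the second. Replace the pair by the cycles of its product.

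This decreases the total length of the cycles, and by (3.1) it does not increase the sum of their weights $\gamma$. The process ends with the disjoint cycles of the whole product. ∎

**Proposition 3.2.** *For an additive filtration the limit $L=\lim\gamma_k/k$ exists, and $L(k-1)\le\gamma_k\le L(k+1)$ for all $k$.*

*Proof.* By (1.1) with $q=1$, the sequence $a\mapsto\gamma_{a+1}$ is subadditive. So $L$ exists and equals $\inf_a\gamma_{a+1}/a$, as already observed in [1]. Next take $q=2j$, all $r_i=r$, and $k=l=j(r+1)$. This gives $j\gamma_r\le\gamma_{j(r+1)}$. Let $j\to\infty$. ∎

Thus a non-zero additive filtration is proportional to one with

$$\gamma_k=k-1+2v_k,\qquad 0\le v_k\le1 .$$

In these coordinates (1.1) reads

$$v_k+v_l+\sum_{j=1}^q(1-v_{r_j})\ge1. \tag{3.2}$$

The set $\mathcal N$ is defined by (3.2) and $v_1=0$. It is convex, and compact in the product topology. It contains the Cayley length ($v=0$) and the Hamming length ($v_k=\frac12$ for $k\ge2$).

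A partition without parts 1 is called *proper*. The type of an ordinary permutation $w$ will mean the proper partition formed by its non-trivial cycles. This defines $|w|$, $\|w\|$, $\operatorname{wt}w$ and $\theta(w)$. For $\theta\in\mathcal N$ parts 1 cost nothing, so $\theta(uw)\le\theta(u)+\theta(w)$. For proper $\rho$ we have

$$|\rho|/2\le\|\rho\|\le\theta(\rho)\le\operatorname{wt}\rho\le3\|\rho\|. \tag{3.3}$$

## 4. Arbitrary filtrations

Identify partitions with their vectors of multiplicities, so that union becomes addition. Any filtration $\theta$ is subadditive, because $g_{\sigma,\tau}^{\sigma+\tau}>0$. Hence the limit $\bar\theta(\rho)=\lim_j\theta(j\rho)/j$ exists and is at most $\theta(\rho)$.

**Theorem 4.1.** *For every filtration $\theta$ and every partition $\rho$,*

$$\bar\theta(\rho)=\max\{\eta(\rho):\ \eta\text{ is an additive filtration and }\eta\le\theta\}.$$

*In particular, the filtrations with $\theta(j\rho)=j\theta(\rho)$ for all $j,\rho$ are exactly the finite-valued suprema of families of additive filtrations.*

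*Proof.* An additive $\eta\le\theta$ clearly satisfies $\eta\le\bar\theta$, and a finite-valued supremum of filtrations is a filtration. It remains to find $\eta$ attaining the maximum.

Let $V$ be the space of finitely supported rational vectors and $V_+$ its positive cone. The function $\bar\theta$ extends to a subadditive homogeneous function on $V_+$. A *move* replaces two parts $k,l$ by the parts of some $\lambda$ with $g_{(k),(l)}^\lambda>0$.

A move does not increase $\bar\theta$. Indeed, let $\sigma=\kappa+(k)+(l)$ and $\sigma'=\kappa+\lambda$. Take two partial permutations of type $\sigma$. Let the $k$-cycle of each meet the $l$-cycle of the other so as to produce $\lambda$, with no further intersections. Their product has type $2\sigma'$. Taking $j$ disjoint copies gives $\theta(2j\sigma')\le2\theta(j\sigma)$, so $\bar\theta(\sigma')\le\bar\theta(\sigma)$.

Let $\mathcal C\subset V$ be the rational cone generated by the vectors $(k)+(l)-\lambda$ of all moves. The moves $(1)+(r)\to(r)$ and $(k)+(k)\to(1^k)$ show that $V_+\subset\mathcal C$. We claim that

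$$x,y\in V_+,\quad x-y\in\mathcal C\quad\Longrightarrow\quad\bar\theta(y)\le\bar\theta(x). \tag{4.1}$$

We may assume that $y\ne0$, that $x,y$ are integral, and that $x-y=\sum_i\big((k_i)+(l_i)-\lambda^i\big)$. Put $\kappa=\sum_i\big((k_i)+(l_i)\big)$. These moves take $x+\kappa$ to $y+\kappa$, and hence, repeated, take $jx+2\kappa$ to $jy+2\kappa$. The two special moves above then erase $2\kappa$. So $j\bar\theta(y)\le j\bar\theta(x)+2\bar\theta(\kappa)$, and (4.1) follows as $j\to\infty$.

Put $p(z)=\inf\{\bar\theta(x):x\in V_+,\ x-z\in\mathcal C\}$. This is a finite non-negative sublinear function on $V$. It vanishes on $-\mathcal C$, and by (4.1) it equals $\bar\theta$ on $V_+$.

The Hahn–Banach theorem over $\mathbb Q$ gives a $\mathbb Q$-linear $\eta:V\to\mathbb R$ with $\eta\le p$ and $\eta(\rho)=p(\rho)$. Then $\eta\ge0$ on $\mathcal C$, so $\eta$ is a filtration by Lemma 2.1 and Theorem 3.1. Finally, $\eta\le\bar\theta\le\theta$. ∎

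The argument is in the spirit of Strassen's duality for asymptotic spectra [12].

## 5. Blocks and their packings

From now on all partitions are proper. A *block* is a pair $(\alpha,\lambda)$ of non-empty partitions such that

$$\|\alpha\|=\operatorname{wt}\lambda-2,\qquad \alpha_1\le|\lambda| ,$$

where $\alpha_1$ is the largest part. The equality is the Riemann–Hurwitz relation in genus zero.

**Lemma 5.1.** *Let $(\alpha,\lambda)$ be a block and let $w$ have type $\lambda$. Then $w$ is a product of cycles whose lengths are the parts of $\alpha$, in any prescribed order, and which move only points moved by $w$.*

*Proof.* The order is immaterial, since $cc'=c'(c'^{-1}cc')$. We use induction on $\ell(\alpha)$. If $\ell(\alpha)=1$, the definition forces $\lambda=\alpha$. If $\alpha=(k,l)$, then $k+l=|\lambda|+\ell(\lambda)$ and $k,l\le|\lambda|$. So $\ell(\lambda)\le k,l$, and Lemma 2.1 applies.

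If $\ell(\alpha)\ge3$, the two smallest parts $k,l$ satisfy

$$(k-1)+(l-1)\le\tfrac23\|\alpha\|<\tfrac23\operatorname{wt}\lambda\le|\lambda| .$$

Replacing them by $k+l-1$ therefore gives a block. By Lemma 2.1, a cycle of that length is the product of a $k$-cycle and an $l$-cycle on its support. ∎

A *cover* is a pair of sequences $x_k,y_k\in[0,1]$, $k\ge2$, under which every block has *weight*

$$\sum_k x_km_k(\alpha)+\sum_k y_km_k(\lambda)\ \ge\ 1 .$$

For $\theta\in\mathcal N$ and any $\pi,\rho$ we have the identity

$$\theta(\pi)-\theta(\rho)=\|\pi\|-\operatorname{wt}\rho+2\Big(\sum_kv_km_k(\pi)+\sum_k(1-v_k)m_k(\rho)\Big). \tag{5.1}$$

By Lemma 5.1, $\theta(\alpha)\ge\theta(\lambda)$ for a block. So $(v,1-v)$ is a cover. Every other cover lies above one of these.

**Lemma 5.2.** *For every cover $(x,y)$ there is $\theta\in\mathcal N$ with $v_k\le x_k$ and $1-v_k\le y_k$ for all $k\ge2$.*

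*Proof.* By compactness we may assume that $(x,y)$ is minimal: minimize $\sum2^{-k}(x_k+y_k)$ among the covers below the given one. The block $((k),(k))$ gives $x_k+y_k\ge1$. Suppose that $x_k+y_k=1+\delta$ with $\delta>0$. Then $\delta\le x_k,y_k\le1$.

Lower $x_k$ by $\delta^2/4$. By minimality some block now has weight less than 1. Its first partition contains $k$, but fewer than $2/\delta$ times, because the lowered value is at least $\delta/2$. Thus there is a block $(\alpha\cup(k),\lambda)$ of original weight less than $1+\delta/2$. In the same way there is a block $(\alpha',\lambda'\cup(k))$ of weight less than $1+\delta/2$.

The pair $(\alpha\cup\alpha',\lambda\cup\lambda')$ is a block. Indeed, the two defining equalities add up to the required one. The parts of $\alpha$ are at most $|\lambda|$, and those of $\alpha'$ are at most $|\lambda'|+k\le|\lambda'|+|\lambda|$. The weight of this block is less than $2+\delta-(x_k+y_k)=1$, a contradiction. Hence $y=1-x$.

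Put $v_1=0$ and $v_k=x_k$ for $k\ge2$. Inequality (3.2) is trivial if some $r_j=1$. It is an equality if $k=1$ or $l=1$. Otherwise it is the cover condition for the block $((k,l),(r_1,\dots,r_q))$. ∎

The passage from minimality to symmetry is borrowed from Gomory and Johnson's theory of minimal valid functions in integer programming [11].

A *fractional packing* of $(\pi,\rho)$ is a finite family of blocks $(\alpha^j,\lambda^j)$ with coefficients $z_j\ge0$ such that, coordinatewise,

$$\sum z_j\alpha^j\le\pi,\qquad \sum z_j\lambda^j\le\rho .$$

Its *size* is $\sum z_j$. Let $B(\pi,\rho)$ be the largest size. Only lengths occurring in $\pi$ and $\rho$ can be used, and only coordinatewise minimal blocks on these lengths are needed. By Dickson's lemma there are finitely many of them, so this is an ordinary linear program.

**Proposition 5.3.** *For all $\pi,\rho$,*

$$\min_{\theta\in\mathcal N}\big(\theta(\pi)-\theta(\rho)\big)=\|\pi\|-\operatorname{wt}\rho+2B(\pi,\rho).$$

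*Proof.* By linear programming duality, $B(\pi,\rho)$ is the minimum of $\sum x_km_k(\pi)+\sum y_km_k(\rho)$ over all covers. Here a dual solution becomes a cover once we truncate it at 1 and give the value 1 to the absent lengths. Now apply Lemma 5.2 and (5.1). ∎

We will use the standard rounding of such programs. If the blocks of a packing involve only $e$ of the constraints, pass to an optimal vertex of the program restricted to these blocks. It has at most $e$ non-zero coefficients. Rounding them down gives an integral packing, and the size drops by at most $e$.

## 6. Construction of factorizations

**Lemma 6.1.** *If $|g|\ge|\tau|$, there is a permutation $u$ of type $\tau$, moving only points moved by $g$, such that $\operatorname{wt}(gu)\le\operatorname{wt}g-\|\tau\|$.*

*Proof.* List the points moved by $g$ as $x_1,x_2,\dots$, one cycle after another, each in its cyclic order. Cut the first $|\tau|$ terms into intervals of lengths $\tau_1,\tau_2,\dots$. For each $i$ such that $x_i,x_{i+1}$ lie in one interval, in increasing order of $i$, multiply on the left by $(x_i,x_{i+1})$. The product $u$ of these $\|\tau\|$ transpositions has type $\tau$.

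Before step $i$, no point $x_j$ with $j>i$ has been touched. If $x_i,x_{i+1}$ lie in one cycle of $g$, the current permutation still sends $x_i$ to $x_{i+1}$. The step then splits off $x_i$ as a fixed point, which is never touched again. Otherwise the cycle of $g$ through $x_{i+1}$ is still intact, and the step merges it with another cycle.

Suppose there are $a$ steps of the first kind. On the remaining $|g|-a$ points, $ug$ has $\ell(g)-(\|\tau\|-a)$ cycles. So $\operatorname{wt}(ug)\le\operatorname{wt}g-\|\tau\|$, and $gu$ is conjugate to $ug$. ∎

The last correction will be made with the following theorem of Edmonds, Kulkarni and Stong.

**Theorem 6.2** ([3, Theorem 5.4]). *Let $d\ne4$, and let $\mu^1,\dots,\mu^t$ be cycle types in $\mathfrak S_d$. If $\sum\|\mu^i\|$ is even and at least $3(d-1)$, then there are permutations in $\mathfrak S_d$ of these types whose product is the identity.*

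Fix $n\ge5$ and $2\le s\le n$. For $|\sigma|\le n$, let $C_\sigma$ be the class of type $\sigma$ in $\mathfrak S_n$.

Given $w\in\mathfrak S_n$, list all $n$ points cycle by cycle, each cycle in its cyclic order, and let $R$ consist of the first $s$ of them. Let $w^\circ$ be obtained by striking $R$ out of the cycles. Then $w^\circ$ fixes $R$ pointwise and differs from $w$ in at most one point outside $R$. Since $\gamma_k$ is non-decreasing, $\theta(w^\circ)\le\theta(w)$ for $\theta\in\mathcal N$.

**Proposition 6.3.** *Let $|\sigma^i|\le s$ for $1\le i\le m$, and let $\sum\|\sigma^i\|\equiv\|w\|\pmod2$. Suppose that for some $m'$ the following conditions hold.*

1. *We have $\sum_{i>m'}\|\sigma^i\|\ge6s$.*
2. *There are $p$ blocks, formed from disjoint sets of parts of $\sigma^1,\dots,\sigma^{m'}$ and disjoint sets of cycles of $w^\circ$, and no block takes two parts from the same $\sigma^i$.*
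3. *We have $\sum_{i\le m'}\|\sigma^i\|+2p\ge\operatorname{wt}w^\circ$.*

*Then $w\in C_{\sigma^1}\cdots C_{\sigma^m}$.*

*Proof.* Write $w^\circ=w_0w_1\cdots w_p$, where $w_j$ for $j\ge1$ consists of the cycles in the $j$-th block. Factor each $w_j$, $j\geq 1$, by Lemma 5.1, ordering the cycles by the index $i$ of the partition that supplied their length.

Let $\tau^i$, $i\le m'$, consist of the unused parts of $\sigma^i$. By condition 3,

$$\sum_{i\le m'}\|\tau^i\|=\sum_{i\le m'}\|\sigma^i\|-\sum_{j=1}^p(\operatorname{wt}w_j-2)\ge\operatorname{wt}w_0. \tag{6.1}$$

Put $g_0=w_0^{-1}$ and $g_i=g_{i-1}t_i$, where $t_i$ has type $\tau^i$ and is chosen as follows. As long as $|g_{i-1}|\ge s$, take $t_i$ from Lemma 6.1. From the first time this fails, take all remaining $t_i$ inside $R$. If it never fails, then $g_{m'}=1$ by (6.1). In either case $g_{m'}$ moves at most $s-1$ points outside $R$.

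Let $u_i$ be the product of $t_i$ and the block cycles with index $i$. These have disjoint supports by condition 2, so $u_i\in C_{\sigma^i}$. Moreover, $u_1\cdots u_{m'}=w^\circ g_{m'}$. Hence

$$h=(u_1\cdots u_{m'})^{-1}w=g_{m'}^{-1}\,(w^\circ)^{-1}w$$

moves at most $2s$ points.

Enclose these points in a set of $d=\min(n,2s+1)$ points. Then $d\ge5$, $d\ge s$ and $3(d-1)\le6s$. By condition 1, the parity assumption and Theorem 6.2, $h$ lies in the product of the remaining classes. ∎

## 7. Products of classes with small support

**Theorem 7.1.** *Let $n\ge5$, $2\le s\le n$, and $|\sigma^i|\le s$ for $1\le i\le m$. Let $w\in\mathfrak S_n$ satisfy $\|w\|\equiv\sum\|\sigma^i\|\pmod 2$. Put $E=\sqrt{ns}\,(32+3\log(n/s))$ and*

$$\Delta=\min_{\theta\in\mathcal N}\Big(\sum_i\theta(\sigma^i)-\theta(w)\Big).$$

*If $\Delta<0$, then $w\notin C_{\sigma^1}\cdots C_{\sigma^m}$. If $\Delta\ge E$, then $w\in C_{\sigma^1}\cdots C_{\sigma^m}$.*

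*Proof.* The first assertion is the triangle inequality. Let $\Delta\ge E$. The Cayley length gives $\sum\|\sigma^i\|\ge32s$, so we can choose $m'$ with $6s\le\sum_{i>m'}\|\sigma^i\|<7s$.

Let $\pi$ be the union of $\sigma^1,\dots,\sigma^{m'}$, and let $\rho$ be the type of $w^\circ$. By (3.3) and Proposition 5.3,

$$\|\pi\|+2B(\pi,\rho)\ge\operatorname{wt}\rho+E-21s. \tag{7.1}$$

Put $b=\lceil\sqrt{n/s}\,\rceil$. From an optimal packing remove the blocks $(\alpha,\lambda)$ with $|\lambda|>b$. This costs at most $n/b$. The remaining blocks involve only lengths at most $b$, so rounding costs at most $2b$. Each remaining block has $\ell(\alpha)\le\|\alpha\|<3b/2$.

Go through the blocks of the integral packing one by one. For each part of $\alpha$, take an unused part of the same length from some $\sigma^i$, $i\le m'$, not yet used by this block. If this is impossible for a part $k$, discard the block, return its parts, and call this a failure at $k$.

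At a failure at $k$, all parts $k$ that were unused at the start of the block lie in fewer than $3b/2$ of the $\sigma^i$. So there are at most $3bs/(2k)$ of them. They suffice for the demands of this block and all later ones, since we have a packing. Hence at most $3bs/(2k)$ blocks from this one on contain $k$ in their first partition, and this bounds the number of failures at $k$. Summing over $2\le k\le b$, we discard at most $\frac32bs\log b$ blocks.

The number $p$ of surviving blocks therefore satisfies

$$2B(\pi,\rho)-2p\le\frac{2n}b+4b+3bs\log b\le\sqrt{ns}\,\Big(6+3\log\frac{4n}s\Big)\le E-21s .$$

Here we used $b\le2\sqrt{n/s}$ and $2\le s\le\sqrt{ns}$. By (7.1), Proposition 6.3 applies. ∎

Let $S$ be a non-empty set of non-trivial cycle types in $\mathfrak S_n$. Denote by $\operatorname{len}_S(w)$ the least number of permutations with types in $S$ whose product is $w$.

**Theorem 7.2.** *There is an absolute constant $K$ such that, for all $n\ge5$, all $S$, and all $w$ in the subgroup generated by these classes,*

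$$t\le\operatorname{len}_S(w)\le t+K\sqrt{t+1}\,\log(t+2),\qquad\text{where}\quad t=\max_{\theta\in\mathcal N}\frac{\theta(w)}{\max_{\sigma\in S}\theta(\sigma)} .$$

*Proof.* The lower bound is clear. Let $s=\max_{\sigma\in S}|\sigma|$. The Hamming length gives $|w|\le ts$. So we may work on $n'=\max(|w|,s,5)\le(t+3)s$ points.

By the minimax theorem there is a random $\sigma\in S$ with $t\,\mathbb E\theta(\sigma)\ge\theta(w)$ for all $\theta\in\mathcal N$. Take $T=\lceil t\rceil$ independent copies $\sigma^i$. Let $D_0$ and $D_k$ be the deviations of $\sum_i\|\sigma^i\|$ and $\sum_im_k(\sigma^i)$ from their means. Simultaneously for all $\theta\in\mathcal N$,

$$\sum_i\theta(\sigma^i)\ge\theta(w)-|D_0|-2\sum_{k\ge2}|D_k| .$$

We have $\mathbb E|D_0|\le s\sqrt T$. Since $\sum_kk^2m_k(\sigma)^2\le s^2$, the Cauchy–Schwarz inequality gives

$$\sum_{k\ge2}\mathbb E|D_k|\le\sqrt T\sum_{k\ge2}\big(\mathbb E\,m_k(\sigma)^2\big)^{1/2}\le s\sqrt T\Big(\sum_{k\ge2}k^{-2}\Big)^{1/2}\le s\sqrt T .$$

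So some choice of the $\sigma^i$ satisfies $\sum\theta(\sigma^i)\ge\theta(w)-3s\sqrt T$ for all $\theta\in\mathcal N$.

Append $O(\sqrt{t+1}\log(t+2))$ copies of a type in $S$ of size $s$. Each adds at least $s/2$ to the left side, so we reach the hypothesis of Theorem 7.1 on $n'$ points. If the parity is wrong, then $S$ contains an odd type, and we append it once. ∎

## 8. Covering numbers

For a non-empty $\sigma$ put

$$N(\sigma)=\inf_{\theta\in\mathcal N,\ r\ge2}\ \frac{r\,\theta(\sigma)}{\gamma_r}. \tag{8.1}$$

Thus $\theta(\rho)\le|\rho|\,\theta(\sigma)/N(\sigma)$ for all $\rho$ and all $\theta\in\mathcal N$. We have $\frac23\|\sigma\|\le N(\sigma)\le\|\sigma\|$, the upper bound coming from the Cayley length.

Let $B_r(\sigma)$ be the largest value of $\sum z_j$ subject to $z_j\ge0$ and $\sum z_j\alpha^j\le\sigma$, where the $\alpha^j$ run over the first partitions of blocks of the form $(\alpha,(r,\dots,r))$.

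**Theorem 8.1.** *Let $n\ge5$ and $2\le|\sigma|\le n$. Then*

$$\frac n{N(\sigma)}-3\le\operatorname{cn}(C_\sigma)\le\frac n{N(\sigma)}+21,\qquad N(\sigma)=\inf_{r\ge2}\ \frac r{r+1}\big(\|\sigma\|+2B_r(\sigma)\big).$$

*The diameter of the group generated by $C_\sigma$, with respect to $C_\sigma$, lies between $n/N(\sigma)-3$ and $n/N(\sigma)+22$.*

*Proof.* Write $N=N(\sigma)$, $s=|\sigma|$ and $a=\|\sigma\|$. Then $s\le2a$ and $\ell(\sigma)\le a$.

*Lower bounds.* Fix $\theta\in\mathcal N$ and $r\ge2$. Write $n=qr+t$ with $0\le t<r$, and let $w$ have $q$ cycles of length $r$ and one cycle on the remaining $t$ points. By Proposition 3.2,

$$\theta(w)\ge q\gamma_r+t-1\ge n\gamma_r/r-2 .$$

Multiplying by a transposition loses at most $\gamma_2$. So both cosets of the alternating group contain an element with $\theta\ge n\gamma_r/r-2-\gamma_2$. Since $\theta(\sigma)\ge\gamma_2\ge1$, such an element requires at least $n\gamma_r/(r\theta(\sigma))-3$ factors. Take the supremum over $\theta$ and $r$.

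*Upper bounds.* It suffices to show that $w\in C_\sigma^m$ whenever $m\ge n/N+20$ and $\|w\|\equiv ma\pmod2$.

If $w$ has a cycle of length at least $s$, apply Lemma 6.1 to this cycle. Multiplication by the resulting element of $C_\sigma$ reduces the number of moved points by at least $a$. After some number $q$ of such steps we reach a permutation $w_1$ with $|w_1|\le n-qa$ and all cycles shorter than $s$. As $C_\sigma$ is closed under inversion, it remains to prove that $w_1\in C_\sigma^{m-q}$.

Reserve 12 factors, noting that $12a\ge6s$, and put $m'=m-q-12$. Let $\rho$ be the type of $w_1^\circ$. Since $N\le a$,

$$m'\ge\frac{n-qa}N+8\ge\frac{|\rho|}N+8 .$$

Hence $m'\theta(\sigma)-\theta(\rho)\ge8a$ for all $\theta\in\mathcal N$. By Proposition 5.3,

$$m'a+2B(m'\sigma,\rho)\ge\operatorname{wt}\rho+8a. \tag{8.2}$$

This program has at most $\ell(\sigma)+s$ constraints. Round an optimal packing, and then discard the blocks with $\ell(\alpha)>m'$. There are at most $\ell(\sigma)$ of those. The number of remaining blocks is

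$$p\ge B(m'\sigma,\rho)-2\ell(\sigma)-s\ge B(m'\sigma,\rho)-4a .$$

By (8.2), condition 3 of Proposition 6.3 holds.

Form a bipartite multigraph whose vertices are the $p$ blocks and the $\ell(\sigma)$ parts of $\sigma$. For each part of $\alpha$, join the block $(\alpha,\lambda)$ to a part of $\sigma$ of the same length. Because we have a packing, this can be done so that each part of $\sigma$ has degree at most $m'$. The blocks also have degree at most $m'$.

By König's theorem the edges have a proper colouring with $m'$ colours. An edge of colour $i$ tells its block to take the corresponding part from the $i$-th copy of $\sigma$. This gives condition 2, and Proposition 6.3 applies.

*The formula for $N$.* Fix $r$. We show that

$$\min_{\theta\in\mathcal N}\frac{\theta(\sigma)}{\gamma_r}=\frac{a+2B_r(\sigma)}{r+1}.$$

Write $\sigma=\sum z_j\alpha^j+\kappa$ with $\kappa\ge0$ and $\sum z_j=B_r(\sigma)$. By Lemma 5.1, $\theta(\alpha^j)\ge\gamma_r(\|\alpha^j\|+2)/(r+1)$. Also $\theta(\kappa)\ge\|\kappa\|\ge\gamma_r\|\kappa\|/(r+1)$. Adding these inequalities gives one direction.

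For the other, take an optimal dual solution $x$ of the program defining $B_r(\sigma)$. Truncate it at 1 and extend it by 1 to the absent lengths. Put $y_r=0$ and $y_k=1$ for $k\ne r$. This is a cover. Lemma 5.2 gives $\theta\in\mathcal N$ with $\gamma_r=r+1$ and $\theta(\sigma)\le a+2B_r(\sigma)$. ∎

## 9. Examples

**Example 9.1.** Every sequence with $\frac12\le v_k\le1$ satisfies (3.2). This includes the filtrations $|\rho|+\sum_{k\in J}m_k(\rho)$ of [1, Proposition 10.3], which are used in [2].

**Example 9.2.** Let $\xi$ be real with $2\xi\notin\mathbb Z$, and let $\varphi=\{-2\xi\}$ be the fractional part of $-2\xi$. Gomory's function

$$f(t)=\min\Big(\frac{\{t\}}\varphi,\ \frac{1-\{t\}}{1-\varphi}\Big)$$

is subadditive and satisfies $f(t)+f(\varphi-t)=1$; see [11]. Put $v_k=f((k-1)\xi)$. Then $1-v_r=f(-(r+1)\xi)$, so the left side of (3.2) is at least $f(-2\xi)=1$.

Thus every such $\xi$ gives a filtration. For $\xi=1/3$ it is proportional to $\gamma_k=\lfloor(k+1)/3\rfloor$.

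**Example 9.3.** Let $\sigma=(l)$ with $l\ge7$. A block $((l^t),(2^j))$ requires $t(l-1)=3j-2$ and $l\le2j$. Hence $B_2(\sigma)$ equals $\frac12$, $0$, $\frac14$ for $l\equiv0,1,2\pmod3$ respectively. The terms with $r\ge3$ in Theorem 8.1 are at least $\frac34(l-1)$ and do not lower the infimum. So in these three cases

$$N(\sigma)=\frac{2l}3,\qquad \frac{2l-2}3,\qquad \frac{2l-1}3 .$$

This agrees with the exact results of [8, 9].

**Example 9.4.** Let $\sigma=(l,2^x)$ with $l\ge3$. Blocks containing the part $l$ contribute at most 1 to $B_r(\sigma)$. The smallest block made of transpositions uses $r-1$ of them. Therefore

$$N(\sigma)=\inf_{r\ge2}\Big(\frac r{r-1}\,x+\frac r{r+1}\,(l-1)\Big)+O(1).$$

When $(l-1)/x=(r+1)^2/(r-1)^2$, the infimum is attained only at this $r$. So for every $r$ there are classes whose covering number is governed by the permutations with all cycles of length $r$.
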